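# Non-metric multidimensional scaling at the parametric rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recover $n$ points of $\mathbb R^d$, $d\ge2$, from independent noisy dissimilarities whose mean is an unknown monotone function of distance. This function may have jumps and flat parts. The points come from an unknown density on an unknown convex body, and the noise needs only a finite variance. A polynomial-time algorithm locates every point, up to one similarity transformation, with error $O(\sqrt{\log n/n})$. This rate is minimax optimal even when the function, the density and the noise law are known. If only a fraction $p$ of the pairs is observed, the optimal rate is $\sqrt{\log n/(np)}$, down to $np\asymp\log n$. The proof rests on a rigidity theorem for the graph of pairs lying within a single distance of each other.

## 1. Results and previous work

Vishwanath and Arias-Castro [1] proved that classical scaling recovers a configuration from noisy squared distances with maximum error of order $\sqrt{\log n/n}$, given more than four moments, and that this rate is minimax. They were motivated by noise that depends on the distance in a general way.

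Such noise usually makes the mean dissimilarity an unknown function $f$ of the distance. Classical scaling then estimates eigenfunctions of the double-centred kernel $f(|x-y|)$, which in general are not the coordinates. Recovering the points when $f$ is only known to be monotone is the *non-metric* scaling problem of Shepard [2] and Kruskal [3]. We show that ignorance of $f$ costs nothing in the rate.

### Model

Fix $d\ge2$ and $a>0$, and write $r_{ij}=|x_i-x_j|$.

* **(D)** The points $x_1,\dots,x_n$ are i.i.d. with law $\mu$. Its support $\Omega\subset\mathbb R^d$ is compact and convex, has diameter $1$, and contains a ball of radius $\rho$. Its density lies in $[a,1/a]$ on $\Omega$.
* **(L)** The link $f:\mathbb R\to[-1,1]$ is nondecreasing, and $f(\rho/3)-f(a)\ge a$.
* **(N)** Given the points, the observations $Y_{ij}=Y_{ji}$, $i<j$, are independent, with mean $f(r_{ij})$ and variance at most $\sigma^2$, where $\sigma\ge1$.

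The diameter and the range of $f$ are normalizations. Every nondecreasing link that is not constant on $(0,\rho/3]$ satisfies (L) for some $a$. Since scale is not identifiable, the loss is
$$\operatorname{err}(z,x)=\inf_S\max_i|Sz_i-x_i|,$$
where $S$ ranges over the similarities of $\mathbb R^d$.

**Theorem 1.** *There are a constant $C=C(d,a)$ and a randomized polynomial-time algorithm, given only $Y,d,a,\sigma$, whose output $\hat x$ satisfies, under (D), (L) and (N),*
$$\operatorname{err}(\hat x,x)\le C\sigma\sqrt{\frac{\log n}{n}}$$
*with probability at least $1-n^{-2}$.*

**Theorem 2.** *Let $\mu$ satisfy (D), let $f$ be Lipschitz, and let both be known. Suppose each pair is observed independently with probability $p$, as $f(r_{ij})$ plus independent $N(0,\sigma^2)$ noise. There is $c>0$, depending only on $\mu$ and $f$, such that whenever $\sigma\sqrt{\log n/(np)}\le c$, every estimator satisfies*
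$$\operatorname{err}(\hat x,x)\ge c\,\sigma\sqrt{\frac{\log n}{np}}$$
*with probability $1-o(1)$ as $n\to\infty$.*

Theorem 1 allows $\sigma$ to grow with $n$. It therefore covers the following settings.

1. **Missing data.** If each pair is observed independently with probability $p$, fill in zeros and divide by $p$. The variance is at most $2\sigma^2/p$, so the error is at most $C\sigma\sqrt{\log n/(np)}$, matching Theorem 2. For fixed $\sigma$ this is informative once $np\ge C\log n$, the order at which isolated points disappear.
2. **Latent space networks.** Suppose $i,j$ are joined with probability $p\,k(r_{ij})$, where $k$ is unknown and $-k$ satisfies (L). Take $Y$ to be the adjacency matrix times $-1/p$. The error is at most $C\sqrt{\log n/(np)}$. Hard thresholds $k=1_{[0,t]}$ are included.
3. **Arbitrary monotone noise.** Suppose the law of a dissimilarity $D_{ij}$ is stochastically nondecreasing in $r_{ij}$ and is not the same for all distances in $(0,\rho/3]$. Take $Y_{ij}=\frac2\pi\arctan D_{ij}$. The error is $O(\sqrt{\log n/n})$, with no moment assumption.

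A version that uses only the ranks of the dissimilarities is given in Section 6.

Condition (L) is close to necessary. If $\Omega$ is a ball of radius $\rho$ and $f$ is constant on $[0,1.01\rho]$, the points near the centre cannot be told apart. The condition $d\ge2$ is necessary. On the line, an increasing diffeomorphism that commutes with translation by $t$ preserves the data $1\{r_{ij}>t\}$.

### Best previous results

With a *known* link, parametric rates are available; see [1, 4, 5].

For *noiseless* ordinal data, Kleindessner and von Luxburg [6] and Arias-Castro [7] proved consistency. The error bound in [7] is of the order of the sample spacing, $(\log n/n)^{1/d}$.

For noisy data with an *unknown* link, the following was known.

* Graph distances give an error bound of the order of the connection radius [8].
* Spectral methods work for the uniform law on a sphere, under an eigenvalue gap [9, 10]. There the coordinates are eigenfunctions for every link.
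* For general sampling laws, Fefferman, Marty and Ren [11] obtained error $n^{-1/(2d)}$. Huang, Jiradilok and Mossel [12] improved this to $(np)^{-2/(d+5)}$. Both rates are up to logarithmic factors.

The result of [12] needs sub-Gaussian noise, a link that is bi-Lipschitz near zero, and a preliminary clustering routine. For unknown links, the routine cited there requires dense data. The papers [11, 12] also treat curved manifolds, which we do not. Separately, [13] treats the hard threshold with the uniform law on a known domain.

To my knowledge, Theorem 1 is the first dimension-free rate, and the first optimal rate, when both the link and the sampling law are unknown. Unlike [1], it concerns randomly sampled configurations. Its constant comes from a compactness argument and is not explicit.

### Method

Section 3 proves the rigidity theorem, a discrete stability analogue of the Beckman–Quarles theorem [14]. Section 4 builds a consistent initial estimate. It uses the graphon similarity distance and neighbourhood smoothing [15, 16], a semidefinite program in the spirit of maximum variance unfolding [17], and a construction of Benz [18].

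Section 5 halves the error of any sufficiently good estimate. It alternates isotonic regression with moves like Shepard's, and its analysis adapts the Isotron argument of Kalai and Sastry [19]. Decomposing $f$ into level sets reduces that analysis to the rigidity theorem. This is why $f$ needs no smoothness.

## 2. Preliminaries

Put
$$\varepsilon=\sigma\sqrt{\log n/n}.$$
Constants $C,c>0$ depend only on $d$ and $a$. Since $\operatorname{err}\le1$ always, we may assume that $\varepsilon$ is below any given such constant. Then $n$ is large. We place the origin so that $B(0,\rho)\subset\Omega$. Note that $a<\rho/3\le1/6$.

For $n\times n$ matrices let
$$\langle M,M'\rangle=n^{-2}\sum_{i,j}M_{ij}M'_{ij},\qquad \|M\|_\square=\max_{\alpha,\beta\in[-1,1]^n}|\langle M,\alpha\beta^\top\rangle|,$$
and let $\|M\|_1=\langle|M|,1\rangle$ and $\|M\|_2^2=\langle M,M\rangle$. Functions act on distance matrices entrywise. For configurations let $(u,v)=n^{-1}\sum_i u_i\cdot v_i$, $\|u\|_2^2=(u,u)$ and $\|u\|_\infty=\max_i|u_i|$. The distance matrix of a configuration $w$ is $s=s(w)$. Thus $r=s(x)$.

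For $\ell\in\mathbb R$ let $t_\ell=\sup(\{t\in[0,1]:f(t)<\ell\}\cup\{0\})$. The interval $\Lambda=(f(a),f(\rho/3))$ has length at least $a$, and $t_\ell\in[a,\rho/3]$ for $\ell\in\Lambda$. For all $b,b'\ge0$,
$$|f(b)-f(b')|\ge\int_\Lambda 1\{t_\ell\text{ lies strictly between }b\text{ and }b'\}\,d\ell. \tag{1}$$

**Lemma 3.** *Let $x\in\Omega$ and $X\sim\mu$.*

*(i) There is a cap $\Gamma_x$ of unit vectors, of radius $\rho/10$, such that $x+se\in\Omega$ for $e\in\Gamma_x$ and $0\le s\le2/5$. Hence the density of $|X-x|$ is at least $cs^{d-1}$ on $(0,2/5]$. For every $y\in\mathbb R^d$, the density of $|X-y|$ is at most $C$.*

*(ii) Let $b=|x'-x|\in(0,1]$ and $t\in[a,1/6]$. There is a set $U=\{x+se:s\in I,\ e\in\Gamma\}$, with $I\subset[0.9a,1/4]$ an interval and $\Gamma$ a cap, such that $\mu(U)\ge cb$ and the following holds. For every $y\in U$, the number $t$ lies strictly between $|y-x|$ and $|y-x'|$, and $\big||y-x'|^2-|y-x|^2\big|\ge cb$.*

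*Proof.* (i) Choose $y\in\Omega$ with $|y-x|\ge1/2$. Then $B(0.9y,\rho/10)\subset\Omega$, and the centre of this ball is at distance between $2/5$ and $1$ from $x$. Its convex hull with $x$ contains the required cone. For the upper bound, the part of a sphere inside $\Omega$ lies on the boundary of a convex subset of $\Omega$, so its area is at most $C$.

(ii) Let $v=(x'-x)/b$. For $y=x+se$ we have $|y-x'|^2-s^2=b(b-2s\,v\cdot e)$. Since $d\ge2$, the function $v\cdot e$ varies by at least $c$ on $\Gamma_x$. So there is a subcap $\Gamma$ of radius $c$ on which, for $|s-t|\le c$, the factor $b-2s\,v\cdot e$ has constant sign and modulus at least $c$. With $c'$ small, take $I=(t-c'b,t)$ if the sign is positive and $I=(t,t+c'b)$ otherwise. ∎

### Preprocessing and the good event

Clip the observations to $[-\sigma^2/\varepsilon,\sigma^2/\varepsilon]$, set $Y_{ii}=0$, and keep the name $Y$. Clipping does not increase variances. It changes each mean by at most $\varepsilon$, because $(|y|-B)_+\le y^2/(4B)$. Put $F=f(r)$ and $E=Y-F$. Then
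$$\max_i\frac1n\sum_j\big|\mathbb E[E_{ij}\mid x]\big|\le C\varepsilon. \tag{2}$$

Draw independent fair bits $\xi_{ij}=\xi_{ji}$. Put $Y'_{ij}=2(1-\xi_{ij})Y_{ij}$ and $N_i=\{j\ne i:\xi_{ij}=1\}$. The initial estimate will use only $Y'$. Let $\mu_n$ be the empirical measure of the points.

**Lemma 4.** *There is a nondecreasing function $\omega$, depending only on $d,a$, with $\omega(0+)=0$, such that the following hold with probability at least $1-Cn^{-3}$.*

**(E1)** *For every $i$ and every set $U$ defined by at most ten polynomial inequalities of degree at most four,*
$$|\mu_n(U)-\mu(U)|\le C\varepsilon,\qquad \mu_n(U)\le2\mu(U)+C\varepsilon^2,$$
$$\big|\tfrac1n\#\{j\in N_i:x_j\in U\}-\tfrac12\mu(U)\big|\le C\varepsilon.$$

**(E2)** *For all intervals $I\subset J\subset[a/2,1]$ with distinct endpoints in $n^{-1}\mathbb Z$,*
$$\Big\|\frac{1_I(r)}{|I|}-\frac{1_J(r)}{|J|}\Big\|_\square\le\omega(|J|)+\frac{C\varepsilon}{|I|}.$$

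**(E3)** *$\|E\|_{\rm op}\le Cn\varepsilon$ and $\|Y'-F\|_{\rm op}\le Cn\varepsilon$.*

**(E4)** *$|\langle E,k(s(w))\rangle|\le C\varepsilon$ for every configuration $w$ and every function $k$ with $|k|\le1$ and total variation at most $\sqrt n$.*

*Proof.* (E1). These sets form a class of bounded VC dimension. The relative Vapnik–Chervonenkis inequality says that for $m$ i.i.d. points, with probability at least $1-m^{-5}$, all deviations are at most $C(\sqrt{\mu(U)\log m/m}+\log m/m)$. Apply it to the whole sample and, given $\xi$, to each $N_i$. Hoeffding's inequality gives $|N_i|=n/2+O(n\varepsilon)$.

(E2). Write the matrix as $\mathcal K_n=(\mathcal K(x_i-x_j))$. Here $\mathcal K(0)=0$ and $|\mathcal K|\le b:=1/|I|$. For probability measures $\nu,\nu'$ let
$$\|\mathcal K\|_{\nu,\nu'}=\sup_{|\alpha|,|\beta|\le1}\iint\mathcal K(x-y)\alpha(x)\beta(y)\,d\nu(x)\,d\nu'(y).$$
Let $\varsigma$ be surface measure on the unit sphere. Since $d\ge2$, its Fourier transform is continuous and vanishes at infinity. Thus $s\mapsto s^{d-1}\hat\varsigma(s\,\cdot)$ is uniformly continuous from $[a/2,1]$ to $L^\infty$. The function $\hat{\mathcal K}$ is the difference of its averages over $I$ and $J$. By Plancherel's theorem, $\|\mathcal K\|_{\mu,\mu}\le\|\hat{\mathcal K}\|_\infty/a\le\omega(|J|)/4$ for a suitable $\omega$.

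For fixed $\nu$, symmetrization and contraction with random signs $\epsilon_i$ give
$$\mathbb E\|\mathcal K\|_{\mu_n,\nu}\le\|\mathcal K\|_{\mu,\nu}+2\,\mathbb E\int\Big|\frac1n\sum_i\epsilon_i\mathcal K(x_i-y)\Big|d\nu(y)\le\|\mathcal K\|_{\mu,\nu}+\frac{2b}{\sqrt n}.$$
Apply this twice. For an independent sample $x'$, the matrix $(\mathcal K(x_i-x'_j))$ has expected cut norm at most $\omega(|J|)/4+4b/\sqrt n$.

Now $\mathcal K_n$ is four times the average, over $A\subset[n]$, of its restrictions to $A\times A^c$. Each restriction is distributed as a submatrix of $(\mathcal K(x_i-x'_j))$. Hence $\mathbb E\|\mathcal K_n\|_\square\le\omega(|J|)+16b/\sqrt n$. Changing one point changes $\|\mathcal K_n\|_\square$ by at most $4b/n$. McDiarmid's inequality and a union bound over $I,J$ give (E2).

(E3). Given $x$, the centred entries are independent, have variance at most $C\sigma^2$, and are bounded by $C\sigma^2/\varepsilon$. Apply the matrix Bernstein inequality, using $n\varepsilon^2/\sigma^2=\log n$. The matrix of means has operator norm at most $Cn\varepsilon$ by (2).

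(E4). We use Warren's bound [20], in the form that allows zero signs: $M$ quadratic polynomials in $N\le M$ variables have at most $(CM/N)^N$ sign patterns. So the entries of $s(w)$ have at most $e^{Cn\log n}$ possible orderings, ties included.

Along such an ordering, $k$ is within $2n^{-1/2}$ of a step function with at most $n+1$ pieces and values in $n^{-1/2}\mathbb Z\cap[-1,1]$. Thus $k(s(w))$ is entrywise within $2n^{-1/2}$ of a member $M$ of a fixed family of $e^{Cn\log n}$ matrices. For each $M$ and each large $L$, Bernstein's inequality and (2) give $|\langle E,M\rangle|\le L\varepsilon$ except with probability $2e^{-cLn\log n}$. Take a union bound. The approximation costs at most $2n^{-1/2}\|E\|_2\le2\|E\|_{\rm op}/n\le C\varepsilon$. ∎

We work on this event from now on. Let $h\ge0$ have supremum and total variation at most $C$. Writing $h$ as a difference of monotone functions and integrating (E1) over their level sets, we obtain from Lemma 3(i)
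$$c\int_0^{2/5}h(s)s^{d-1}ds-C\varepsilon\ \le\ \frac1n\sum_jh(|y-x_j|)\ \le\ C\int_0^\infty h+C\varepsilon. \tag{3}$$
The lower bound holds for $y\in\Omega$ and the upper bound for all $y$. In particular, for every nondecreasing $k:\mathbb R\to[-1,1]$, every $y$ and every $b\ge0$,
$$\frac1n\sum_j\big[k(|y-x_j|+b)-k(|y-x_j|-b)\big]\le C(b+\varepsilon). \tag{4}$$

## 3. Rigidity at a single distance

An *infinitesimal rigid motion* is a field $x\mapsto p+\Theta x$ with $\Theta$ skew-symmetric. An *infinitesimal similarity* is a field $x\mapsto p+\lambda x+\Theta x$.

**Lemma 5.** *Let $0<t<\rho$, and let $m:\Omega\to\mathbb R^d$ be bounded and measurable. Suppose that*
$$(m(x+te)-m(x))\cdot e=0 \tag{5}$$
*for almost all $(x,e)$ with $|e|=1$ and $x,x+te\in\Omega$. Then $m$ is almost everywhere an infinitesimal rigid motion.*

*Proof.* Mollification preserves (5) on the inner parallel sets of $\Omega$, and limits of infinitesimal rigid motions are again such. So we may assume that $m$ is smooth on an open convex set containing the closed ball $B(0,t)$.

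Fix $x$ near $0$. Subtracting an infinitesimal rigid motion $m_x$, we may assume that $m(x)=0$ and that $M=Dm(x)$ is symmetric. Differentiate (5) in a direction $v\perp e$, first with respect to $x$ and then with respect to $e$:
$$e\cdot Dm(x+te)v=e\cdot Mv,\qquad t\,e\cdot Dm(x+te)v+m(x+te)\cdot v=0.$$
Together with (5), these give
$$m(x+te)=-t\big(Me-(e\cdot Me)e\big).$$
For orthonormal $u,v$ put $e_\pm=(\sqrt3u\pm v)/2$. The points $x+te_\pm$ differ by $tv$. Applying (5) to them gives $\frac34(v\cdot Mv-u\cdot Mu)=0$. So $M$ is scalar, and $m$ vanishes on $\partial B(x,t)$.

The original field therefore equals $m_x$ on $\partial B(x,t)$. For small $x\ne0$, the intersection of this sphere with $\partial B(0,t)$ affinely spans a hyperplane. An infinitesimal rigid motion that vanishes on a hyperplane is zero, so $m_x=m_0$. Subtract $m_0$. Then $m$ vanishes near $\partial B(0,t)$.

If $\partial B(y,t)$ meets an open set on which $m=0$, then (5) gives $m(y)\cdot e=0$ for an open set of directions $e$, so $m(y)=0$. This applies to every $y$ with $|y|<2t$. By convexity and induction, using the point $y-ty/|y|$, it applies to every $y$ in the domain. ∎

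Let $\mathcal S$ be the linear space of configurations $(m(x_i))_i$, with $m$ an infinitesimal similarity. For $\delta>0$ and $s=s(w)$, define
$$\mathcal D_\delta(w,t)=\min_{\tau\in\mathbb R}\Big\langle\big|1\{r>t\}-1\{s\ge\tau\}\big|,\ \min(|r-t|,\delta)\Big\rangle .$$
This is a weighted edit distance between one threshold graph of $x$ and the closest threshold graph of $w$.

**Proposition 6.** *For every $\gamma>0$ there is $\kappa=\kappa(\gamma,d,a)>0$ with the following property. Suppose that (E1) and (E2) hold, $\varepsilon/\kappa\le\delta\le\kappa$, $t\in[a,\rho/3]$ and $\|w-x\|_\infty\le2\delta$. If $\mathcal D_\delta(w,t)\le\kappa\delta^2$, then $w-x$ is within $\gamma\delta$ of $\mathcal S$ in $\|\cdot\|_2$.*

For $d\ge3$, the scale $\delta$ may be far below the sample spacing.

*Proof.* Take a sequence of counterexamples with $\kappa\to0$. Then $n\to\infty$, $\delta\to0$ and $\varepsilon/\delta\to0$. Put $v_i=(w_i-x_i)/\delta$. Let $\theta$ be $(\tau-t)/\delta$ clipped to $[-5,5]$, where $\tau$ attains the minimum.

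Pass to a subsequence along which $t,\theta,\rho$ converge, $\Omega$ converges in Hausdorff distance, and the empirical law of $(x_i,v_i)$ converges weakly to some $\pi$. We keep the same letters for the limits. By (E1), the first marginal of $\pi$ has a density in $[a,1/a]$ on $\Omega$. Set
$$\Phi(x,v,x',v')=(v-v')\cdot(x-x')/t-\theta.$$

*Thin shells.* Fix $b\in(0,1/2)$. In each counterexample choose intervals
$$I_-\subset[t-2b\delta,t-b\delta],\qquad I_+\subset[t+b\delta,t+2b\delta]$$
of length at least $b\delta/2$, with endpoints in $n^{-1}\mathbb Z$. For $r_{ij}\in I_\pm$ we have $|s_{ij}-t|\le5\delta$, and Taylor's formula gives
$$(s_{ij}-t)/\delta=(v_i-v_j)\cdot(x_i-x_j)/t+O(b+\delta).$$
By hypothesis, with at most $n^2\kappa\delta/b$ exceptions, $s_{ij}<\tau$ when $r_{ij}\in I_-$, and $s_{ij}\ge\tau$ when $r_{ij}\in I_+$. Let $\Phi^+$ and $\Phi^-$ be the positive and negative parts of $\Phi$, evaluated on pairs of sample points. Using (3), we get
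$$\limsup\Big\langle\frac{1_{I_-}(r)}{|I_-|},\Phi^+\Big\rangle\le Cb,\qquad \limsup\Big\langle\frac{1_{I_+}(r)}{|I_+|},\Phi^-\Big\rangle\le Cb.$$

*Thick shells.* By Stone–Weierstrass, each of $\Phi^\pm$ is uniformly within $b$ of a finite sum of products $\alpha(x,v)\beta(x',v')$ of continuous functions. So there is $M_b<\infty$ such that
$$|\langle M,\Phi^\pm\rangle|\le b\|M\|_1+M_b\|M\|_\square\quad\text{for every matrix }M.$$
Fix a small $\eta>0$. Apply (E2) to $I_\pm$ and an interval $J$ lying between $[t-\eta,t+\eta]$ and $[t-2\eta,t+2\eta]$. The matrices in (E2) have $\|\cdot\|_1\le C$ by (3), and $\varepsilon/|I_\pm|\to0$. Adding the two bounds and passing to the limit gives
$$\frac1\eta\iint1\{||x-x'|-t|<\eta\}\,|\Phi|\,d\pi\,d\pi\le Cb+CM_b\,\omega(4\eta).$$
Since $b$ is arbitrary, the left side tends to $0$ as $\eta\to0$. The same holds with $\Phi^2$ in place of $|\Phi|$, because $\Phi$ is bounded.

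*The limit field.* Let $m(x)$ and $\Sigma(x)$ be the conditional mean and covariance of $v$ given $x$ under $\pi$. Define
$$\Psi(s)=\int_{|e|=1}\int_{\Omega\cap(\Omega-se)}\Big[\Big(\frac st\big(m(x+se)-m(x)\big)\cdot e-\theta\Big)^2+\frac{s^2}{t^2}\,e\cdot\big(\Sigma(x)+\Sigma(x+se)\big)e\Big]dx\,de.$$
Polar coordinates and the lower bound on the density give $\eta^{-1}\int_{t-\eta}^{t+\eta}\Psi\to0$. The function $\Psi$ is continuous, since $m,\Sigma$ are bounded and translation is continuous in $L^1$. Hence $\Psi(t)=0$.

By Lemma 3(i), it follows that $\Sigma=0$ almost everywhere. By Lemma 5 applied to $m(x)-\theta x/t$, the field $m$ is an infinitesimal similarity. In particular it is continuous, so
$$\frac1n\sum_i|v_i-m(x_i)|^2\to\int|v-m(x)|^2d\pi=0.$$
This contradicts the choice of the sequence. ∎

## 4. An initial estimate

In this section $o(1)$ denotes a quantity that tends to $0$ with $\varepsilon$, uniformly over the model class and over all points involved.

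**Proposition 7.** *From $Y'$ one can compute in polynomial time a configuration $z^0$ such that, with probability at least $1-Cn^{-3}$, some rigid motion $S_0$ satisfies $\|S_0z^0-x\|_\infty=o(1)$.*

We need a stable version of Benz's theorem [18] on a bounded domain.

**Lemma 8.** *Let $t\in[c,\rho/3]$, and let $\phi$ map $\Omega$ into a Euclidean space of any dimension. Suppose that*
$$|x-x'|\le t\ \Rightarrow\ |\phi x-\phi x'|\le t,\qquad |x-x'|=2t\ \Rightarrow\ |\phi x-\phi x'|\ge2t-o(1).$$
*Then $|\phi x-\phi x'|=|x-x'|+o(1)$ for all $x,x'\in\Omega$.*

*Proof.* The parallelogram law gives
$$\phi\big(\tfrac12(x+x')\big)=\tfrac12(\phi x+\phi x')+o(1)\qquad\text{when }|x-x'|=2t. \tag{6}$$

Take a segment $[p,p']$ of length $b\le t/2$ with midpoint $m$. Choose a unit vector $v\perp p-p'$ with $v\cdot m\le0$. The point $q=m-\sqrt{t^2-b^2/4}\,v$ is at distance $t$ from both $p$ and $p'$. Put $\tilde p=2p-q$ and $\tilde p'=2p'-q$. The new segment is parallel to the old one and twice as long. If these points lie in $\Omega$, then (6) gives
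$$\phi p-\phi p'=\tfrac12(\phi\tilde p-\phi\tilde p')+o(1).$$

Fix $k$, and start from a segment in $B(0,\sqrt2t)$ of length at most $2^{-k}t$. Double it $k$ times, always using the same $v$ up to sign. Only the $v$-coordinate of the midpoint changes, and its modulus never exceeds the larger of $t$ and its initial value. So all midpoints stay in $B(0,\sqrt3t)$, and all points used lie in $B(0,3t)\subset\Omega$. We obtain $|\phi p-\phi p'|\le2^{-k}t+o(1)$.

Subdividing a segment now gives $|\phi x-\phi x'|\le|x-x'|+2^{-k}t+o(1)$ on $B(0,\sqrt2t)$. As $k$ is arbitrary, the term $2^{-k}t$ can be dropped. Any two points of $B(0,t)$ lie on a segment of length $2t$ inside $B(0,\sqrt2t)$. The triangle inequality along that segment gives the matching lower bound. This proves the lemma on $B(0,t)$.

For any other $x\in\Omega$, let $e=x/|x|$ and choose the integer $j\le1/t$ with $|x|-jt\in(0,t]$. The points $p=x-jte$ and $p'=p-te$ lie in $B(0,t)$, and $x=(j+1)p-jp'$. Iterating (6) gives $\phi x=(j+1)\phi p-j\phi p'+o(1)$. The lemma now follows from the identity
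$$\Big|\sum_kc_ky_k\Big|^2=-\frac12\sum_{k,l}c_kc_l|y_k-y_l|^2\qquad\text{when }\sum_kc_k=0. \tag{7}$$
∎

*Proof of Proposition 7.* **Step 1: neighbourhoods.** Define
$$W(x,x')=\int f(|x-y|)f(|x'-y|)\,d\mu(y),\qquad \Delta(x,x')=\int|W(x,y)-W(x',y)|\,d\mu(y).$$
Let $x,x'\in\Omega$ and $b=|x-x'|$. By Lemma 3 and (1), the $L^1(\mu)$ distance between $f(|x-\cdot|)$ and $f(|x'-\cdot|)$ lies between $cb$ and $Cb$. So $W$ is $C$-Lipschitz.

The values of $W(x,\cdot)-W(x',\cdot)$ at $x$ and at $x'$ differ by the squared $L^2(\mu)$ distance between those two functions, which is at least $cb^2$. Hence $|W(x,\cdot)-W(x',\cdot)|\ge cb^2$ on a ball of radius $cb^2$ about $x$ or $x'$. Therefore
$$cb^{2d+2}\le\Delta(x,x')\le Cb. \tag{8}$$

To estimate $\Delta$, split $[n]$ into three nearly equal groups. For a group $A$, let $\hat F$ be the best approximation of rank $k=\lceil1/\varepsilon\rceil$ to the block $Y'_{A\times A}$.

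Partition $\Omega$ into at most $k$ cells of diameter at most $C\varepsilon^{1/d}$. Replacing each point by a representative of its cell turns $F$ into a matrix $F^0$ of rank at most $k$. By (4), $\|F-F^0\|_2\le C\varepsilon_1$, where $\varepsilon_1=\varepsilon^{1/(2d)}$. On the block $A\times A$, optimality gives $\|\hat F-F^0\|_2^2\le2\langle Y'-F^0,\hat F-F^0\rangle$. With (E3), this yields
$$\|\hat F-F_{A\times A}\|_2\le C(\varepsilon_1+\sqrt k\,\varepsilon)\le C\varepsilon_1.$$
Clip the entries of $\hat F$ to $[-1,1]$, which preserves this bound.

For $i\notin A$ and $l\in A$ let $T_{il}=|A|^{-1}\sum_{j\in A}Y'_{ij}\hat F_{jl}$. For each pair $i,i'$, choose a group $A$ containing neither, and set
$$\hat\Delta_{ii'}=|A|^{-1}\sum_{l\in A}|T_{il}-T_{i'l}|.$$
Given $x$, the entries $Y'_{ij}$ used in $T$ are independent of $\hat F$. By Bernstein's inequality, replacing them by $F_{ij}$ costs $C\varepsilon$. Replacing $\hat F$ by $F$ then costs $C\varepsilon_1$. By Hoeffding's inequality, replacing the averages over $j$ and $l$ by integrals costs $C\varepsilon$. So with probability at least $1-Cn^{-3}$, we have $|\hat\Delta_{ii'}-\Delta(x_i,x_{i'})|\le C\varepsilon_1$ for all pairs.

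Let $M_i=\{i':\hat\Delta_{ii'}\le\sqrt{\varepsilon_1}\}$. By (8) and (3), $|M_i|\ge cn\varepsilon^{1/4}$. Also $r_{ii'}\le\eta/2$ for $i'\in M_i$, where $\eta=C\varepsilon^{1/(8d(d+1))}$. Let $\tilde F_{ij}$ be the average of $Y'$ over $M_i\times M_j$. By (E3), with $\zeta=\sqrt\varepsilon$,
$$f(r_{ij}-\eta)-\zeta\le\tilde F_{ij}\le f(r_{ij}+\eta)+\zeta. \tag{9}$$

**Step 2: a threshold graph.** Let $q_\alpha$ and $r_\alpha$ be the $\lceil\alpha n^2\rceil$-th smallest entries of $\tilde F$ and $r$. By monotonicity, (9) also holds with $q_\alpha,r_\alpha$ in place of $\tilde F_{ij},r_{ij}$.

By (3), there is a constant $\alpha_0=\alpha_0(d,a)$ with $c\le r_{\alpha_0}\le a/2$. Put $\beta=\varepsilon^{1/4}$. Again by (3), $r_{\alpha+\beta}\le r_\alpha+C\beta\le r_\alpha+\eta$ whenever $\alpha\ge\alpha_0$ and $r_\alpha\le1/4$.

Let $\alpha$ be the first of $\alpha_0,\alpha_0+\beta,\dots$ with $q_{\alpha+\beta}-q_\alpha>4\zeta$. It exists and satisfies $r_\alpha<\rho/3+\eta$. Indeed, by the time the quantile of $r$ reaches $\rho/3+\eta$, that of $\tilde F$ has risen by at least $a-2\zeta>4\zeta/\beta$, in at most $1/\beta$ steps.

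Join $i$ and $j$ if $\tilde F_{ij}\le(q_\alpha+q_{\alpha+\beta})/2$. With $t=r_\alpha-4\eta\in[c,\rho/3]$, inequality (9) and its quantile version give
$$r_{ij}\le t+2\eta\ \Rightarrow\ i,j\text{ are joined}\ \Rightarrow\ r_{ij}\le t+7\eta.$$

Call a pair *far* if it has at most $n\sqrt\eta$ common neighbours. If $r_{ij}\ge2t-2\eta$, the common neighbours lie in a shell of width $16\eta$ about $x_i$, so the pair is far by (3). If $r_{ij}\le2t-2b$, all sample points within $b$ of the midpoint are common neighbours. So by (3), far pairs have $r_{ij}\ge2t-o(1)$.

**Step 3: embedding.** Over vectors $y_1,\dots,y_n\in\mathbb R^n$, maximize $\lambda\le4$ subject to
$$|y_i-y_j|^2\le1\ \text{ for joined pairs},\qquad|y_i-y_j|^2\ge\lambda\ \text{ for far pairs}.$$
This is a semidefinite program, and a feasible point within $1/n$ of optimal suffices. The choice $y_i=x_i/(t+7\eta)$ shows that its value is $4-o(1)$.

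The sample is $\eta$-dense in $\Omega$ by (3). Define $\phi(x)=ty_i$, where $x_i$ is a sample point nearest to $x$. Lemma 8 applies and gives $t|y_i-y_j|=r_{ij}+o(1)$.

Express each $x_i$ as an affine combination of $d+1$ sample points that span a simplex of inradius at least $c$. By (7), the vectors $ty_i$ are uniformly within $o(1)$ of an isometric copy of $x$. The empirical covariance of $x$ is at least $cI$, by (E1). So, by the Davis–Kahan theorem, projecting the $y_i$ on their top $d$ principal axes gives $x/t$, up to a rigid motion and a uniform error $o(1)$. Rescale this configuration to have diameter $1$, and call it $z^0$. The sample has diameter $1-o(1)$, so the proposition follows. ∎

## 5. Halving the error

Fix once and for all the vectors
$$\psi_{ij}=\chi_{ij}\,(z^0_i-z^0_j),\qquad\chi_{ij}=1\{a/2\le|z^0_i-z^0_j|\le1/3\}.$$
Given $x$ and $\xi$, they are independent of the observations with $\xi_{ij}=1$. By Bernstein's inequality and (2), with probability at least $1-Cn^{-3}$,
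$$\max_i\Big|\frac1n\sum_{j\in N_i}E_{ij}\psi_{ij}\Big|\le C\varepsilon. \tag{10}$$
We assume (10) and the conclusions of Lemma 4 and Proposition 7. The rest of the proof of Theorem 1 is deterministic.

For a configuration $w$, let $G=G(w)$ be the isotonic regression of $Y$ on $s=s(w)$. This is the least-squares projection of $Y$ on the cone $\{k(s):k\text{ nondecreasing}\}$. Put
$$V_i(w)=\frac1n\sum_j(Y_{ij}-G_{ij})(w_i-w_j).$$

**Procedure Refine$(z,\delta)$.**

*Stage 1.* Start from $w^0=z$. Let $w_i^{k+1}$ be the projection of $w_i^k+V_i(w^k)/(n\log n)$ on the ball $B(z_i,\delta)$. Let $\bar w$ be the average of $w^0,\dots,w^{T-1}$, where $T=\lceil n\log^2n\rceil$.

*Stage 2.* Clip $G(\bar w)$ to $[-1,1]$ and write the result as $g(s(\bar w))$, with $g:\mathbb R\to[-1,1]$ nondecreasing. Let $\mathcal Y_i$ be a $(\delta/\log n)$-net of $B(\bar w_i,L\delta)$, where $L$ is a constant fixed below. To *relocate* a configuration $w$, replace every $w_i$ simultaneously by a minimizer over $y\in\mathcal Y_i$ of $|Z_i(y)|$, where
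$$Z_i(y)=\frac1n\sum_{j\in N_i}\big(g(|y-w_j|)-Y_{ij}\big)\psi_{ij}.$$
Relocate $\bar w$ twice, with the same $g$ and the same nets, and return the result.

**Proposition 9.** *There are constants $K$ and $\delta_*$ with the following property. Suppose that $\|S_0z^0-x\|_\infty\le\delta_*$, $K\varepsilon\le\delta\le\delta_*$ and $\|z-x\|_\infty\le\delta$. Then the output $z'$ of Refine$(z,\delta)$ satisfies $\|Sz'-x\|_\infty\le\delta/4$ for a similarity $S$ of ratio $1+O(\delta)$.*

The proof occupies the rest of this section. It uses a small constant $\gamma$, on which the constants $C,c$ do not depend. After $\gamma$ is chosen, $K$ is taken large and $\delta_*$ small. This makes $\varepsilon/\delta$, $\delta$ and $1/\log n$ as small as needed in terms of $\gamma$.

The proof holds for every choice of the nets and of $g$. With $\psi$ held fixed, the procedure commutes with similarities, provided $\delta$, $g$ and the nets are transformed accordingly.

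### 5.1 Isotonic regression

If $\mathcal B$ is a level set of $G$ and $k$ is nondecreasing, then
$$\langle Y-G,\ 1_{\mathcal B}\,k(s)\rangle\le0. \tag{11}$$
Indeed, $G+\theta1_{\mathcal B}k(s)$ stays in the cone for small $\theta>0$.

**Lemma 10.** *For every $w$, $\ \|G-F\|_1\le2\|f(s)-F\|_1+C\varepsilon$.*

*Proof.* Let $M$ be $(f(s)-G)/\varepsilon$ clipped to $[-1,1]$. It is nondecreasing in $s$ on each level set of $G$, so $\langle Y-G,M\rangle\le0$ by (11). It is unchanged if $G$ is first clipped to $[-2,2]$, so its variation in $s$ is at most $6/\varepsilon\le\sqrt n$. By (E4),
$$\|f(s)-G\|_1-\varepsilon\le\langle f(s)-G,M\rangle\le\langle f(s)-Y,M\rangle\le\|f(s)-F\|_1+C\varepsilon.$$
Now use the triangle inequality. ∎

**Lemma 11.** *If $\|w-x\|_\infty\le2\delta$, then*
$$4\,(V(w),x-w)\ge a\int_\Lambda\mathcal D_\delta(w,t_\ell)\,d\ell-C\delta(\varepsilon+\delta^2).$$

*Proof.* Put $u=w-x$ and $U_{ij}=|u_i-u_j|^2$. Since $Y-G$ is symmetric,
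$$4\,(V(w),x-w)=\langle Y-G,\ r^2-s^2-U\rangle. \tag{12}$$
Both $U$ and $r^2-s^2$ are sums of $O(d)$ rank-one matrices with entries $O(\delta)$. By (E3), their inner products with $E$ are $O(\delta\varepsilon)$. By Lemma 10 and (4), $\|F-G\|_1\le C\delta$. Hence $|\langle Y-G,U\rangle|\le C\delta(\varepsilon+\delta^2)$.

Note that $|r^2-s^2|\le9\delta$. Let $H_{ij}$ be the number $(t_{G_{ij}})^2$ clipped to $[s_{ij}^2-10\delta,\ s_{ij}^2+10\delta]$. On each level set of $G$, the matrix $s^2-H$ is nondecreasing in $s$. So (11) gives
$$\langle Y-G,r^2-s^2\rangle\ge\langle Y-G,r^2-H\rangle=\langle F-G,r^2-H\rangle+\langle E,r^2-s^2\rangle+\langle E,s^2-H\rangle .$$
The matrix $H$ is nondecreasing in $s$. Thus $(s^2-H)/(10\delta)$ is bounded by $1$ and has variation at most $C/\delta\le\sqrt n$. By (E4), the last term is $O(\delta\varepsilon)$.

It remains to bound $\langle F-G,r^2-H\rangle$. Write
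$$F-G=\int_{\mathbb R}\big(1\{F\ge\ell\}-1\{G\ge\ell\}\big)\,d\ell,$$
and consider one entry and one level $\ell$.

* If $F\ge\ell>G$, then $r\ge t_\ell\ge t_G$, so $H\le\max(t_\ell^2,\ r^2-\delta)$.
* If $G\ge\ell>F$, then $r\le t_\ell\le t_G$, so $H\ge\min(t_\ell^2,\ r^2+\delta)$.

Therefore
$$(F-G)(r^2-H)\ge\int_{\mathbb R}\big|1\{F\ge\ell\}-1\{G\ge\ell\}\big|\,\min(|r^2-t_\ell^2|,\delta)\,d\ell.$$
Keep only $\ell\in\Lambda$, where $|r^2-t_\ell^2|\ge a|r-t_\ell|$. We have $1\{F\ge\ell\}=1\{r>t_\ell\}$ unless $r=t_\ell$, in which case the weight is zero. The set $\{G\ge\ell\}$ has the form $\{s\ge\tau\}$. Averaging over entries and substituting in (12) proves the lemma. ∎

### 5.2 Stage 1 corrects most points

**Lemma 12.** *There is a similarity $S$ of ratio $1+O(\delta)$ such that*
$$\|S\bar w-x\|_2\le4\gamma\delta,\qquad\|S\bar w-x\|_\infty\le C_1\delta,$$
*where $C_1$ does not depend on $\gamma$.*

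*Proof.* All iterates satisfy $\|w^k-x\|_\infty\le2\delta$. Since $G$ is a projection on a cone, (E3) gives
$$\|V(w^k)\|_2\le2\|Y-G\|_2\le2\|Y\|_2\le C\sqrt n\,\varepsilon\le\sqrt n\,\delta.$$
Let $h=1/(n\log n)$. Because $x_i\in B(z_i,\delta)$, the projections do not increase the distance to $x$. So
$$\|w^{k+1}-x\|_2^2\le\|w^k-x\|_2^2-2h\,(V(w^k),x-w^k)+h^2n\delta^2.$$
Summing shows that the average of $(V(w^k),x-w^k)$ over $k<T$ is at most $\delta^2/\log n$. By Lemma 11,
$$\frac1T\sum_{k<T}\int_\Lambda\mathcal D_\delta(w^k,t_\ell)\,d\ell\le C\delta^2\Big(\frac1{\log n}+\frac\varepsilon\delta+\delta\Big).$$

If $w^k-x$ is farther than $\gamma\delta$ from $\mathcal S$, Proposition 6 shows that the corresponding integral is at least $a\kappa\delta^2$. For $K$ large and $\delta_*$ small, this happens for at most $\gamma T$ indices. For those indices the distance is still at most $2\delta$. Distance to a linear space is convex, so there is an infinitesimal similarity $m(y)=p+\lambda y+\Theta y$ with
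$$\|\bar w-x-m(x)\|_2\le3\gamma\delta.$$
In particular $\|m(x)\|_2\le5\delta$. The empirical covariance of $x$ is at least $cI$, so $p,\lambda,\Theta$ are $O(\delta)$. The similarity $Sy=e^{-\lambda}e^{-\Theta}y-p$ satisfies $S\bar w_i=\bar w_i-m(x_i)+O(\delta^2)$, and both bounds follow. ∎

### 5.3 Stage 2 corrects all points

Take $L=2C_1$. Apply $S$ to Stage 2 and keep the same notation. Each net $\mathcal Y_i$ now lies in $B(x_i,C_2\delta)$ and contains a point within $2\delta/\log n$ of $x_i$, for a constant $C_2\ge C_1$.

A common orthogonal transformation of the $\psi_{ij}$ does not affect the procedure. So we may also assume that
$$|\psi_{ij}-\chi_{ij}(x_i-x_j)|\le2\delta_*. \tag{13}$$

Let $B_0=\{j:|\bar w_j-x_j|>\sqrt\gamma\,\delta\}$. By Lemma 12, $|B_0|\le16\gamma n$. Apply (4) separately to the pairs that meet $B_0$ and to those that do not. This gives $\|k(s(\bar w))-k(r)\|_1\le C\sqrt\gamma\,\delta$ for $k=f$ and for $k=g$. By Lemma 10, $\|g(r)-f(r)\|_1\le C\sqrt\gamma\,\delta$.

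If $\chi_{ij}=1$ and $y\in\mathcal Y_i$, then $|y-x_j|\in[a/3,2/5]$. Use both sides of (3) with $h=|g-f|\,1_{[a/3,2/5]}$. The lower bound, averaged over the sample, gives $\int h\le C\sqrt\gamma\,\delta$. The upper bound then gives
$$\frac1n\sum_j\chi_{ij}\,|g-f|(|y-x_j|)\le C\sqrt\gamma\,\delta\qquad\text{for all }i\text{ and all }y\in\mathcal Y_i. \tag{14}$$

The influence of point $j$ on point $i$ is measured by
$$P_{ij}=\frac{g(r_{ij}+2C_2\delta)-g(r_{ij}-2C_2\delta)}{n\delta}\ge0.$$
Below, $P1_B$ and $P^21_B$ are ordinary matrix products.

**Lemma 13.** *Let $\|w-x\|_\infty\le C_2\delta$ and $\beta\ge\sqrt\gamma$, and put $B=\{j:|w_j-x_j|>\beta\delta\}$. The relocation $w'$ of $w$ satisfies, for all $i$,*
$$|w'_i-x_i|\le C_3\,\delta\,\big(\beta+(P1_B)_i\big).$$

*Proof.* For $y\in\mathcal Y_i$ define
$$Z_i^*(y)=\frac1n\sum_{j\in N_i}\big(f(|y-x_j|)-f(r_{ij})\big)\psi_{ij}.$$
In $Z_i(y)$, first replace $w_j$ by $x_j$. This costs at most $C\beta\delta$ for the indices outside $B$, by (4), and at most $\delta(P1_B)_i$ for those in $B$. Then replace $g$ by $f$ using (14), and $Y$ by $F$ using (10). We obtain
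$$|Z_i(y)-Z_i^*(y)|\le C\delta\big(\beta+(P1_B)_i\big). \tag{15}$$

Let $b=|y-x_i|$. We claim that
$$cb-C\varepsilon\le|Z_i^*(y)|\le C(b+\varepsilon). \tag{16}$$
The upper bound follows from (4). For the lower bound, assume $b>0$ and let $e=(y-x_i)/b$. By (13),
$$e\cdot\psi_{ij}=\chi_{ij}\frac{|y-x_j|^2-r_{ij}^2}{2b}+O(\delta_*).$$
The main term has a nonnegative product with $f(|y-x_j|)-f(r_{ij})$. Let $U_\ell$ be the set given by Lemma 3(ii) for $x_i$, $y$ and $t_\ell$. For $x_j\in U_\ell$ we have $\chi_{ij}=1$, and the main term has modulus at least $c$. By (1), (4) and (E1),
$$e\cdot Z_i^*(y)\ge c\int_\Lambda\frac1n\#\{j\in N_i:x_j\in U_\ell\}\,d\ell-C\delta_*(b+\varepsilon)\ge cb-C\varepsilon.$$
This proves (16). Now use (15) and (16) to compare the minimizer $w'_i$ with a point of $\mathcal Y_i$ within $2\delta/\log n$ of $x_i$. ∎

One relocation need not suffice. If $f$ is a step function, all the points that inform $x_i$ lie in a thin shell, and they could all belong to $B_0$. The next lemma shows that this obstruction disappears after two steps.

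**Lemma 14.** *For every $i$, $\ (P^21_{B_0})_i\le C\sqrt\gamma$.*

*Proof.* Decomposing $g$ into level sets writes $n\delta P_{ij}$ as $\int_{-1}^11\{r_{ij}\in I_\ell\}\,d\ell$, where each $I_\ell$ is an interval of length at most $C\delta$. So it suffices to show that, for any two such intervals $I,J$,
$$n^{-2}\,\#\{(j,k):r_{ij}\in I,\ r_{jk}\in J,\ k\in B_0\}\le C\sqrt\gamma\,\delta^2.$$
The pairs with $j=i$ or $j=k$ contribute at most $C\delta/n$, by (3). Call any other pair *flat* if the sine of the angle between $x_i-x_j$ and $x_k-x_j$ is at most $\sqrt\gamma$.

By (3), there are at most $C\delta n$ indices $j$ with $r_{ij}\in I$. For each of them, flatness confines $x_k$ to the intersection of a shell and a double cone, of $\mu$-measure at most $C\sqrt\gamma\,\delta$. By (E1), flat pairs contribute at most $C\delta(\sqrt\gamma\,\delta+\varepsilon)$.

For the remaining pairs, fix $k\in B_0\setminus\{i\}$. The Jacobian of the map $y\mapsto(|y-x_i|,|y-x_k|)$ is the sine of the angle at $y$. Its regular fibres that meet $\Omega$ are $(d-2)$-spheres of radius at most $1$. By the coarea formula, the admissible positions of $x_j$ have $\mu$-measure at most $C\delta^2/\sqrt\gamma$. By the second inequality in (E1) and $\varepsilon\le\delta$, their empirical measure obeys the same bound. Summing over the at most $16\gamma n$ indices $k$ gives a contribution of at most $C\sqrt\gamma\,\delta^2$. ∎

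*Proof of Proposition 9.* Let $w'$ and $w''$ be the results of the two relocations. Lemma 13 with $\beta=\sqrt\gamma$ gives
$$B_1:=\{j:|w'_j-x_j|>2C_3\gamma^{1/4}\delta\}\subset\{j:(P1_{B_0})_j>\gamma^{1/4}\}.$$
By Lemma 14, $P1_{B_1}\le\gamma^{-1/4}P^21_{B_0}\le C\gamma^{1/4}$ in every coordinate. Lemma 13 with $\beta=2C_3\gamma^{1/4}$ now gives $\|w''-x\|_\infty\le C\gamma^{1/4}\delta$. Choose $\gamma$ so that this is at most $\delta/4$. ∎

## 6. Proof of Theorem 1

Put $\delta_k=2^{-k-1}\delta_*$. For small $\varepsilon$, Proposition 7 gives $\|S_0z^0-x\|_\infty\le\delta_0$. Compute $z^{k+1}=\text{Refine}(z^k,\delta_k)$ as long as $\delta_k\ge2K\varepsilon$, and return the last configuration.

We claim that $\|S_kz^k-x\|_\infty\le\lambda_k\delta_k$ for a similarity $S_k$ of ratio $\lambda_k\in[1/2,2]$. Suppose this holds for $k$. Since Refine commutes with similarities, Proposition 9 applies to $S_kz^k$ with $\delta=\lambda_k\delta_k\in[K\varepsilon,\delta_*]$. It gives $S_{k+1}$ with $\lambda_{k+1}=\lambda_k(1+O(\delta_k))$ and error at most $\lambda_k\delta_k/4\le\lambda_{k+1}\delta_{k+1}$. The ratios stay in $[1/2,2]$ because $\sum_k\delta_k\le\delta_*$ is small. This proves the claim.

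The final error is therefore at most $4K\varepsilon$. The failure probability is at most $Cn^{-3}\le n^{-2}$.

The initial estimate uses matrix operations and one semidefinite program. There are $O(\log n)$ calls to Refine. Each performs $O(n\log^2n)$ isotonic regressions of $n^2$ numbers and searches nets of size $O(\log^dn)$. So the running time is polynomial. ∎

**Remark (ranks suffice).** The assumption on the means entered only through (2), so the theorem tolerates misspecification of that size. This gives a purely ordinal version.

Let the dissimilarities $D_{ij}$ be conditionally independent, with laws depending only on $r_{ij}$. The reference values $D_{12},D_{34},\dots$ are then i.i.d. Let $\mathsf H$ be their distribution function and $\hat{\mathsf H}$ their empirical distribution function. Put $Y_{ij}=\hat{\mathsf H}(D_{ij})$, which depends only on the ordering of the data, and take $\sigma=1$.

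By the Dvoretzky–Kiefer–Wolfowitz inequality, $\|\hat{\mathsf H}-\mathsf H\|_\infty\le C\varepsilon$ with probability at least $1-n^{-3}$. On this event, given $x$ and the reference values, the $Y_{ij}$ are independent and satisfy (2) with $f(r)=\mathbb E[\mathsf H(D_{12})\mid r_{12}=r]$. If this link satisfies (L), the same proof gives error $C\sqrt{\log n/n}$ from the ranks alone.

## 7. Proof of Theorem 2

Constants in this section depend on $\mu$ and $f$. Let $L_f\ge1$ be a Lipschitz constant of $f$, and put
$$h=\frac{\sigma}{2L_f}\sqrt{\frac{\log n}{np}},\qquad m=\lfloor n^{1/3}\rfloor.$$
Choose a box $Q\subset\Omega$ with $\mu(Q)\ge c$, made of an even number of slabs of width $h$ perpendicular to $e_1$. Pair consecutive slabs. A point of $Q$ can be written as $x^\circ+\beta he_1$, with $x^\circ$ in the first slab of a pair and $\beta\in\{0,1\}$. Given $x^\circ$, each value of $\beta$ has probability at least $c$.

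Call $i\le m$ *hidden* if $x_i\in Q$ and at most $2np$ of the pairs $(i,j)$ with $j>m$ are observed. These events are independent, and each has probability at least $c$. So at least $cm$ indices are hidden, with probability $1-o(1)$. Reveal to the estimator the observation pattern, all non-hidden points, and $x_i^\circ$ for each hidden $i$. Only the hidden bits remain unknown.

*The bits cannot all be recovered.* For each observed pair of hidden indices, replace the mean by $f(|x_i^\circ-x_j^\circ|)$. The Kullback–Leibler divergence between the two experiments is at most
$$m^2p\,L_f^2h^2/\sigma^2\le m^2\log n/n=o(1).$$
By Pinsker's inequality, all probabilities change by $o(1)$.

In the new experiment, the bits pose independent testing problems. Each is between two Gaussian laws at Mahalanobis distance at most $L_fh\sqrt{2np}/\sigma\le\sqrt{\log n}$. Its Bayes error is at least
$$c\,\mathbb P\big(N(0,1)>\tfrac12\sqrt{\log n}\big)\ge n^{-1/4}$$
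for large $n$. So any rule recovers all the bits with probability at most $(1-n^{-1/4})^{cm}+o(1)=o(1)$.

*An accurate estimate would recover them.* Suppose $\max_i|S\hat x_i-x_i|\le c'h$ for some similarity $S$. Using the revealed points, choose a similarity $S'$ with $|S'\hat x_j-x_j|\le c'h$ for all $j>m$. The affine map $S'S^{-1}$ moves each point $S\hat x_j$, $j>m$, by at most $2c'h$. With probability $1-o(1)$, these points include the vertices of a simplex of inradius at least $c$. Hence $|S'\hat x_i-x_i|\le Cc'h$ for every $i$.

For small $c'$ this is less than $h/2$, which determines every hidden bit. Therefore $\operatorname{err}(\hat x,x)<c'h$ has probability $o(1)$. ∎
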